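# A short proof of Craven's imprimitivity theorem in characteristic at least 7, and of most of it in characteristic 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven proved that a finite simple subgroup of $E_8$ of Lie type in the defining characteristic, not of type $A_1$ or $E_8$, is strongly imprimitive, with eight possible exceptions. We give a short proof for all characteristics $p\ge7$. It is uniform in the type of the subgroup and the size of its field, and it applies to all exceptional groups. For $E_8$ in characteristic 5 we cover all but three groups. We do not reprove the full theorem: those three groups and characteristics 2 and 3 are not treated.

## 1. Introduction

Let $G$ be a simply connected exceptional simple algebraic group over an algebraically closed field $k$ of characteristic $p$, with Lie algebra $\mathfrak g$. Let $\mathrm{Aut}^+(G)$ be generated by the inner, graph and $p$-power field automorphisms.

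A finite subgroup $H$ is *strongly imprimitive* if it lies in a proper closed positive-dimensional subgroup $X$ that is stable under $N_{\mathrm{Aut}^+(G)}(H)$. In that case $N_G(X^\circ)$ is a proper positive-dimensional subgroup containing $N_G(H)$. It is stable under every Frobenius endomorphism that fixes $H$.

Throughout, $H<G$ is a finite quasisimple group of Lie type over $\mathbb F_q$, with $p\mid q$. We assume that $H$ is neither of type $A_1$ nor of the same type as $G$.

**Previous results.** Liebeck, Saxl and Testerman [LST] treated subgroups of large rank. Liebeck and Seitz [LS1] treated $q>9$, apart from some groups in characteristics 2 and 3. Building on these, Craven [C1, Theorem 1.1] proved that a simple $H<E_8$ is strongly imprimitive unless it is one of
$$\mathrm{PSL}_3(3),\ \mathrm{PSL}_3(4),\ \mathrm{PSU}_3(3),\ \mathrm{PSU}_3(4),\ \mathrm{PSU}_3(8),\ \mathrm{PSU}_4(2),\ \mathrm{PSp}_4(2)',\ {}^2B_2(8).$$
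He also treated $F_4$, $E_6$ and $E_7$. His proof, the only one I know, takes the groups one at a time. It enumerates their possible composition factors by computer and then analyses the extensions between them.

**Theorem.** *The group $H$ is strongly imprimitive in each of the following cases.*

1. *$p\ge7$.*
2. *$p=5$ and $G$ is $G_2$, $F_4$ or $E_6$.*
3. *$p=5$, $G=E_8$, and $H$ is simple and not $\mathrm{PSL}_3(5)$, $\mathrm{PSU}_3(5)$ or $\mathrm{PSp}_4(5)$.*

**What is new.** The statement is known, and the contribution is the proof. It rests on two observations.

* A long root element of $H$ is a commutator inside its own centralizer. This forces its class in $G$ to be small, whatever $H$ and $q$ are.
* One need not exhibit a positive-dimensional group stabilizing a submodule of $\mathfrak g$. An inequality for one cocharacter suffices, and it can be checked on Jordan blocks.

Parts 1 and 2 use no composition factors or cohomology groups of $H$, and no reduction to small $q$ or small rank. No new machine computation is used, although the published tables in [dG, PS, Lu] were obtained by computer.

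**What is not proved.** Characteristics 2 and 3 occupy most of [C1]. They, and the three groups excluded in part 3, still depend on Craven's proof.

The strategy of stabilizing submodules of $\mathfrak g$ comes from [LS1]. The use of unipotent elements in small classes comes from [C2], and centralizers of semisimple elements are used in a similar way in [C1].

## 2. Notation and quoted results

From now on $p\ge5$, so $G$ is irreducible on $\mathfrak g$. Put $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $d(s)=\mathrm{diag}(s,s^{-1})$. Fix a generator $\zeta$ of $\mathbb F_p^\times$. For $1\le j\le p$, let $S_j$ be the restricted simple $\mathrm{SL}_2$-module of dimension $j$.

For a nontrivial homomorphism $\varphi:\mathrm{SL}_2\to G$, write
$$u=\varphi(x),\qquad \lambda=\varphi\circ d,\qquad e=d\varphi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right).$$
Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading by $\lambda$. The *height* $m$ is the largest $i$ with $\mathfrak g_i\ne0$. Let $U_\lambda$ be the unipotent radical of the parabolic subgroup defined by $\lambda$.

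**(F1) Good homomorphisms** [S, M, MS, J]. Let $p$ be good for $G$, and let $u$ have order $p$. Then $u=\varphi(x)$ for some *good* $\varphi$, meaning that $\lambda$ is the weighted Dynkin cocharacter associated with $e$. Such a $\varphi$ is unique up to $C_G(u)$-conjugacy, and the following hold.

* We have $m\le2p-2$, and $\mathfrak g$ is a tilting $\mathrm{SL}_2$-module.
* We have $C:=C_G(u)=C_G(e)=R\ltimes C_+$. Here $R=C_G(\varphi)=C\cap C_G(\lambda)$ is reductive and $C_+=C\cap U_\lambda$. The order of $C/C^\circ$ is prime to $p$.
* The centralizer $\mathfrak c=\mathfrak g^e$ is graded in non-negative degrees, and $\operatorname{ad}e:\mathfrak g_i\to\mathfrak g_{i+2}$ is onto for $i\ge0$.

A good homomorphism into the centralizer of a semisimple element is good in $G$. For a linear or orthogonal group, good means that the natural module is a sum of modules $S_j$.

**(F2) Reachable elements** [EG, dG, PS]. Call $e$ *reachable* if $e\in[\mathfrak c,\mathfrak c]$. In good characteristic, $\dim\mathfrak c/[\mathfrak c,\mathfrak c]$ is the same as in characteristic 0. For $G$ and $p$ as in parts 1 and 2 of the Theorem, the nonzero reachable orbits are as follows. Heights are in brackets.

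| $G$ | Reachable orbits |
|---|---|
| $G_2$ | $A_1$ (2) |
| $F_4$ | $A_1,\tilde A_1$ (2); $A_1+\tilde A_1$ (3); $A_2+\tilde A_1$ (4) |
| $E_6$ | $A_1,2A_1$ (2); $3A_1$ (3); $A_2+A_1,A_2+2A_1$ (4); $2A_2+A_1$ (5) |
| $E_7$ | those of $E_6$; $4A_1$ (3); $A_4+A_1$ (8); and $A_2+3A_1$ (4) if $p=7$ |
| $E_8$ | those of $E_6$; $4A_1$ (3); $A_2+3A_1$ (4); $2A_2+2A_1$ (5); $A_3+2A_1,D_4(a_1)+A_1,A_3+A_2+A_1$ (6); $2A_3$ (7); $A_4+A_1,A_4+2A_1$ (8); $A_4+A_3$ (9); and $A_4+A_2+A_1$ (8) if $p=7$ |

For $A_4+A_3$ we have $[\mathfrak c_1,\mathfrak c_1]=\mathfrak c_2$ [PS, Theorem 1.2].

**(F3) Instability.** If a vector in a $G$-module has a non-closed orbit, its stabilizer lies in a proper parabolic subgroup [K]. If $H$ lies in a proper parabolic subgroup, then either $C_G(H)$ contains a nontrivial torus, or $H$ lies in a proper parabolic subgroup stable under $N_{\mathrm{Aut}^+(G)}(H)$ [LMS, Proposition 2.2]. In both cases $H$ is strongly imprimitive; in the first, take $X=HC_G(H)$.

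**(F4) Reducibility.** The group $H$ is reducible on $\mathfrak g$ [LS1, LS2].

**(F5) Modules for $\mathrm{SL}_2(p)$** [A]. Let $B=\langle x,d(\zeta)\rangle$ and
$$N=\sum_{i=1}^{p-1}(-1)^{i-1}(x-1)^i/i\in kB.$$
Then $d(\zeta)Nd(\zeta)^{-1}=\zeta^2N$. The indecomposable $kB$-modules are the *blocks* $J(j,\sigma)$, where $1\le j\le p$ and $\sigma\in\mathbb Z/(p-1)$. Such a block has a basis $v,Nv,\dots,N^{j-1}v$ with
$$N^jv=0,\qquad d(\zeta)v=\zeta^{\sigma-j+1}v.$$
Its dual is $J(j,-\sigma)$, and $S_j|_B=J(j,0)$.

By the Green correspondence, an indecomposable $\mathrm{SL}_2(p)$-module has at most one block of size less than $p$. Every $\mathrm{SL}_2(p)$-module of dimension at most $p-2$ is semisimple.

We also use the standard tables of weighted Dynkin diagrams and of the groups $R$ [LS3], and the centralizers and traces of elements of order at most 4.

## 3. A numerical criterion

Fix a cocharacter $\lambda$. For a nonzero vector $v$ in a $G$-module, let $\operatorname{wt}(v)$ be the least $\lambda$-weight occurring in $v$. For a subspace $W\subseteq\mathfrak g$ with basis $v_1,\dots,v_n$, put
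$$\deg W=\operatorname{wt}(v_1\wedge\dots\wedge v_n).$$
This does not depend on the basis, and
$$\deg W\ge\sum_i\operatorname{wt}(v_i).\tag{1}$$

**Lemma 1.** *If $\lambda\ne0$ and $\deg W\ge0$ for every simple $H$-submodule $W$ of $\mathfrak g$, then $H$ is strongly imprimitive.*

*Proof.* Let $X$ be the intersection of the stabilizers of all simple $H$-submodules. It contains $H$, and it is proper by (F4). It is stable under $N_{\mathrm{Aut}^+(G)}(H)$, which acts semilinearly on $\mathfrak g$ and permutes these submodules. So we are done unless $X$ is finite.

Suppose that $X$ is finite. Choose finitely many simple submodules $W_1,\dots,W_n$ whose stabilizers intersect in $X$. Let $w_i$ span the top exterior power of $W_i$, and put
$$w=(w_1,\dots,w_n)\in\bigoplus_i\Lambda^{\dim W_i}\mathfrak g.$$
The stabilizer of $w$ is finite, and it contains $H$ because $H$ is perfect.

By hypothesis, $\lim_{s\to0}\lambda(s)w$ exists. The limit is fixed by $\lambda$, so it has infinite stabilizer and is not in $Gw$. Thus $Gw$ is not closed, and (F3) applies. ∎

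Call a homomorphism $\rho:\mathrm{SL}_2(p)\to H$ *balanced* if every simple $kH$-module becomes self-dual on pulling back along $\rho$. Say that $\varphi$ *matches* $\rho$ if the two agree on $B$.

**Proposition 2.** *Let $\varphi:\mathrm{SL}_2\to G$ be nontrivial, with $u\in H$. Then $H$ is strongly imprimitive if either of the following holds.*

*(a) $m\le p-1$.*

*(b) $m<\frac32(p-1)$, the module $\mathfrak g$ is tilting, and $\varphi$ matches a balanced $\rho$.*

*Proof.* Put $r=\max(0,m-p+1)$. In both cases $\mathfrak g$ is a sum of modules $S_l$ and tilting modules $T(p-1+s)$ with $1\le s\le r$.

As a graded $k[e]$-module, $S_l$ is a string of length $l$ centred at $0$. The module $T(p-1+s)$ is free of rank two over $k[e]/(e^p)$. By its character, its two strings are centred at $\pm s$.

In a string centred at $\sigma_0$, a nonzero homogeneous vector killed by $e^j$ has weight at least $\sigma_0-(j-1)$. Now $N$ acts on $\mathfrak g$ as $\operatorname{ad}e$ plus terms of higher degree. So if $v\ne0$ and $N^jv=0$, the lowest component of $v$ is killed by $e^j$. Hence
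$$\tau:=\operatorname{wt}(v)+j-1\ge-r.\tag{2}$$

Let $W$ be a simple $H$-submodule, and split it into Jordan blocks for $N$. Consider a block of size $j$ with generator $v$. Since $\operatorname{wt}(N^iv)\ge\operatorname{wt}(v)+2i$, this block contributes at least $j\tau$ to the right side of (1).

In case (a) we have $r=0$, so $\deg W\ge0$.

In case (b), take the blocks to be $B$-modules $J(j,\sigma)$, with generators as in (F5). Represent each $\sigma$ by an integer with
$$-\tfrac{p-1}2<\sigma\le\tfrac{p-1}2.$$
Since $d(\zeta)$ acts as $\lambda(\zeta)$, we have $\tau\equiv\sigma\pmod{p-1}$. By (2), $\tau>-\frac{p-1}2$. Therefore $\tau\ge\sigma$, and $\deg W\ge\sum j\sigma$.

As $W|_B$ is self-dual, $J(j,\sigma)$ and $J(j,-\sigma)$ occur equally often. Their contributions cancel unless $\sigma=\frac{p-1}2$, when they are positive. So again $\deg W\ge0$.

In both cases Lemma 1 applies. ∎

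## 4. Commutators lie in small classes

For $g\in U_\lambda$, write $\operatorname{Ad}g=1+g_1+g_2+\cdots$, with $g_i$ of degree $i$. There are unique $X_i(g)\in\mathfrak g_i$, for $i=1,2$, such that
$$g_1=\operatorname{ad}X_1(g),\qquad g_2-\tfrac12g_1^2=\operatorname{ad}X_2(g).$$
Indeed, this holds for root elements and is preserved under products. The map $X_1$ is additive, and
$$X_2(gg')=X_2(g)+X_2(g')+\tfrac12[X_1(g),X_1(g')].\tag{3}$$

Both maps are $C_G(\lambda)$-equivariant. We have $X_1(u)=0$ and $X_2(u)=e$. If $g$ fixes $e$, comparing degrees 3 and 4 in $\operatorname{Ad}(g)e=e$ gives $X_i(g)\in\mathfrak c_i$.

**Proposition 3.** *Let $p$ and $\varphi$ be good. If $u\in[Q,Q]$ for a finite $p$-subgroup $Q$ of $C_G(u)$, then $e$ is reachable.*

*Proof.* We first show that $R^\circ$ acts trivially on $\mathfrak a=\mathfrak c/[\mathfrak c,\mathfrak c]$. It suffices to treat a maximal torus $T_0$ of $R^\circ$.

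The element $e$ is distinguished in the Levi subalgebra $\mathfrak l=\mathfrak g^{T_0}$. Take a Chevalley form of $\mathfrak g$ over the Witt ring $\mathcal O$ of $k$, relative to a maximal torus containing $T_0$ and $\lambda$. Lift $e$ to $\tilde e\in\mathfrak l_{2,\mathcal O}$.

The map $\operatorname{ad}e:\mathfrak l_0\to\mathfrak l_2$ is onto, so the same holds for $\tilde e$. Hence $e$ and $\tilde e$ have the same Bala–Carter label, and their centralizers have the same dimension. Thus the centralizer $\tilde{\mathfrak c}$ of $\tilde e$ in $\mathfrak g_{\mathcal O}$ reduces onto $\mathfrak c$.

The finitely generated $\mathcal O$-module $\tilde{\mathfrak c}/[\tilde{\mathfrak c},\tilde{\mathfrak c}]$ is graded by the characters of $T_0$, and it reduces to $\mathfrak a$. It is torsion-free, by the equality of dimensions in (F2). Its parts of nonzero weight are torsion, because $\tilde{\mathfrak c}$ contains the Lie algebra of the lift of $T_0$. These parts therefore vanish, as claimed.

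By (3), $X_2$ induces an $R$-equivariant homomorphism $C_+\to\mathfrak a$. Since $R^\circ$ acts trivially on $\mathfrak a$, it extends to a homomorphism
$$\theta:C^\circ=R^\circ\ltimes C_+\longrightarrow\mathfrak a.$$
By (F1), $Q\le C^\circ$. The group $\mathfrak a$ is abelian, so $\theta(u)=0$. This says that $e\in[\mathfrak c,\mathfrak c]$. ∎

## 5. Matching

**Lemma 4.** *Let $\rho:\mathrm{SL}_2(p)\to G$ be a homomorphism, and put $u=\rho(x)$. Some good $\varphi$ matches $\rho$ in each of the following cases.*

*(i) $G=E_6$, $p=5$, and $u$ is in class $2A_2+A_1$.*

*(ii) $G=E_7$, $p=7$, and $u$ is in class $A_4$, $A_4+A_1$ or $A_4+A_2$.*

*Proof.* Choose a good $\varphi$ for $u$. The elements $h=\rho(d(\zeta))$ and $\lambda(\zeta)$ act in the same way on $\langle u\rangle$, so $h\in\lambda(\zeta)RC_+$. As $h$ has order prime to $p$, we may conjugate $\varphi$ by an element of $C_+$ to obtain
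$$h=\lambda(\zeta)c,\qquad c\in R,\qquad c^{p-1}=1.$$
We must show that $c=1$.

Let $M$ be a $G$-module whose $\lambda$-weights are at most $p-1$. Write it as a sum of modules $S_j$, on each of which $c$ is a scalar. A summand with scalar $\zeta^\sigma$ is a block $J(j,\sigma)$ for $\rho(B)$.

By (F5), an indecomposable summand for $\rho$ that has a block with $j\le p-2$ and $\sigma\ne0$ also has a block of size $p$. Consequently:

> $(*)$ The number of summands $S_j$ with $j\le p-2$ on which $c\ne1$ is at most the number of summands $S_p$.

(i) Take $\varphi$ in the subsystem subgroup $A_2^3$, acting on the three natural modules as $S_3$, $S_3$ and $S_2\oplus S_1$.

Here $R^\circ$ has rank one and $|R/R^\circ|$ divides 3. Since $c^4=1$, we may assume that $c=\mathrm{diag}(s,s,s^{-2})$ in the third factor.

The 27-dimensional module is $(3,3^*,1)\oplus(1,3,3^*)\oplus(3^*,1,3)$. It has one summand $S_5$. It has two summands $S_2$, with scalars $s^{\pm1}$. By $(*)$, $s=1$.

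(ii) Take $\varphi$ in the subsystem subgroup $A_7$, with natural module $V$ equal to
$$S_5\oplus S_1^3,\qquad S_5\oplus S_2\oplus S_1,\qquad S_5\oplus S_3,$$
respectively. The faithful 56-dimensional module is $M=\Lambda^2V\oplus\Lambda^2V^*$. It has 2, 2 and 4 summands $S_7$, respectively. The group $R$ is $A_2T_1.2$, $T_2.2$ and $A_1$, respectively.

In the first two cases $R^\circ\le A_7$, and the other component of $R$ lies in the outer coset of $A_7.2$. An element of that component interchanges the two halves of $M$. It is therefore nontrivial on at least 7, respectively 5, summands of dimension at most 5. By $(*)$, $c\in R^\circ$.

So in all three cases we may conjugate $c$ into a maximal torus of $R$. Then $c$ comes from an element of $\mathrm{SL}(V)$ that is scalar on each displayed summand. Its scalars on the summands of $\Lambda^2V$ of dimension at most 5 are as follows.

| Scalars on $V$ | Scalars on the small summands of $\Lambda^2V$ | Number $\ne1$ allowed by $(*)$ |
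|---|---|---|
| $\alpha,\beta_1,\beta_2,\beta_3$ | $\alpha^2,\ \alpha\beta_i,\ \beta_i\beta_j\ (i<j)$ | 1 |
| $\alpha,\beta,\gamma$ | $\alpha^2,\ \alpha\beta,\ \alpha\gamma,\ \beta\gamma,\ \beta^2$ | 1 |
| $\alpha,\beta$ | $\alpha^2,\ \alpha\beta,\ \alpha\beta,\ \beta^2$ | 2 |

In each of the first two rows, every entry is a product of the other entries and their inverses. So all entries are 1.

In the third row, $\alpha^5\beta^3=1$. If $\alpha\beta\ne1$, then $\alpha^2=\beta^2=1$, which gives $\alpha\beta=1$. Hence $\alpha\beta=1$, and then $\alpha^2=\beta^2=1$.

Every eigenvalue of $c$ on $\Lambda^2V$ appears in the table, so $c=1$. ∎

## 6. Proof of parts 1 and 2

Since $p\ge5$, the group $H$ is a quotient of $\mathbf H(\mathbb F_q)$ for a simply connected simple group $\mathbf H$ of absolute rank at least two. The root $\mathrm{SL}_2$ of the highest root $\tilde\alpha$ is defined over $\mathbb F_q$. It gives a homomorphism $\rho:\mathrm{SL}_2(p)\to H$. Put $u=\rho(x)$ and $t=\rho(-1)$.

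*Any homomorphism that factors through a root $\mathrm{SL}_2$ of $\mathbf H$ is balanced.* Indeed, simple $kH$-modules extend to $\mathbf H$, by Steinberg's restriction theorem. The Chevalley involution carries each simple $\mathbf H$-module to its dual, and it induces an inner automorphism of the root $\mathrm{SL}_2$.

Let $Q$ be the group of rational points of the unipotent radical defined by $\tilde\alpha^\vee$. This is a Heisenberg group whose centre is the root group of $\tilde\alpha$. So
$$u=[a,b]\quad\text{for some }a,b\in Q\le C_G(u).$$
The involution $t$ inverts $Q/Z(Q)$ and centralizes $Z(Q)$. Multiplying $a$ and $b$ by central elements, we may assume that $t$ inverts both.

Take a good $\varphi$ for $u$. By Proposition 3, $e$ appears in the table in (F2). If $m\le p-1$, Proposition 2(a) finishes the proof. In particular, this settles every $p\ge11$. Three situations remain.

**$G=E_6$ and $p=5$.** The class is $2A_2+A_1$, and $m=5<6$. Apply Lemma 4(i) and Proposition 2(b).

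**$G=E_7$ and $p=7$.** The class is $A_4+A_1$, and $m=8<9$. Apply Lemma 4(ii) and Proposition 2(b).

**$G=E_8$, $p=7$ and $7\le m\le9$.** The image of $\rho$ lies in $C_G(t)$, which has type $E_7A_1$ or $D_8$. Lift $\rho$ to the simply connected cover of this centralizer, and choose $\varphi$ there.

*Type $E_7A_1$.* Here
$$\mathfrak g=\mathfrak e_7\oplus\mathfrak{sl}_2\oplus(M\otimes k^2),$$
where $M$ has dimension 56. The component of $\rho$ in $A_1$ is trivial or standard, so it extends to $\mathrm{SL}_2$.

The weighted Dynkin diagrams of $E_7$ show two things. A class of height at most 6 has weights at most 5 on $M$, which would give $m\le6$. The only other classes of height at most 9 are $A_4$, $A_4+A_1$ and $A_4+A_2$. These have height 8 and weights at most 6 on $M$.

So $m=8$. Lemma 4(ii) lets us match $\rho$, and Proposition 2(b) applies.

*Type $D_8$.* Let $V$ be the 16-dimensional orthogonal module. A Jordan block of $u$ of size 7 would give a weight at least 10 on $\Lambda^2V\subset\mathfrak g$. So would a block of size 6, since such blocks occur in pairs.

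Thus all blocks have size at most 5, and $V$ is semisimple under $\rho$, by (F5). The action therefore extends to $\mathrm{SL}_2$ as a sum of modules $S_j$. It preserves the form, because the $S_j$ remain simple and pairwise non-isomorphic for $\mathrm{SL}_2(7)$.

Lifting to $\mathrm{Spin}(V)$ gives a good $\varphi$. It extends $\rho$ because $\mathrm{SL}_2(7)$ is perfect. If $m\le8$, Proposition 2(b) applies.

It remains to exclude $m=9$, where the class is $A_4+A_3$. The weights on $\Lambda^2V$ are at most 8. Those on the half-spin summand of $\mathfrak g$ are at most half the sum of the positive weights of $V$. Hence $m=9$ forces
$$V=(S_5\otimes k^3)\oplus k.$$
Let $A$ be the copy of $\mathrm{SL}_2$ acting on $k^3$ through $\mathrm{SO}_3$. It maps into $R$.

Write $[j]$ for the Weyl character of dimension $j$. By (F1), $\dim\mathfrak c_i$ is the multiplicity of $[i+1]$ in the $\lambda$-character of $\mathfrak g$. The same holds within each weight space of $A$.

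The $\lambda$-weights on $\Lambda^2V$ are even, and $[3]$ occurs there six times. The joint weights of $\lambda$ and $A$ on the half-spin module are the signed half-sums of
$$(4,0),\ (2,0),\ (4,2),\ (2,2),\ (0,2),\ (-2,2),\ (-4,2).$$
So its $A$-weight space of weight $5-2i$ has $\lambda$-character $[4]\cdot\Lambda^i[5]$. This contains $[2]$ once for $1\le i\le4$, and not at all for $i=0,5$.

Therefore $\mathfrak c_1$ is the simple 4-dimensional $A$-module, and $\dim\mathfrak c_2=6$. By (F2), the bracket $\Lambda^2\mathfrak c_1\to\mathfrak c_2$ is an isomorphism.

Now $t=\lambda(-1)$ centralizes $R$ and inverts the $p$-elements $a$ and $b$. Their images in $R=C/C_+$ are therefore trivial. By (3),
$$e=[X_1(a),X_1(b)].$$
Since $A$ fixes $e$, it fixes the nonzero vector $X_1(a)\wedge X_1(b)$. It then stabilizes a plane in $\mathfrak c_1$, a contradiction. This proves parts 1 and 2. ∎

## 7. Proof of part 3

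Now $G=E_8$ and $p=5$.

If $q\ge25$, then [LS1, Theorem 1] gives a connected subgroup containing $H$ and stabilizing all its submodules of $\mathfrak g$. So the group $X$ in the proof of Lemma 1 has positive dimension, and we are done.

Let $q=5$. The groups $\mathrm{PSL}_n(5)$ with $n\ge5$ contain $\mathrm{SL}_4(5)$. Apart from $\mathrm{PSL}_4(5)$, every other group in part 3 contains $\mathrm{SU}_3(5)$, with $\mathrm{SU}_2(5)$ lying in a root $\mathrm{SL}_2$ of $\mathbf H$. For unitary groups use the standard subgroup, and for symplectic groups use $\mathrm{GU}_3(5)<\mathrm{Sp}_6(5)$. For the remaining types use the long-root $\mathrm{SU}_3(5)$ in the standard $G_2(5)$. This gives three cases.

### 7.1. $H$ contains $Y=\mathrm{SU}_3(5)$ as above

Let $\rho$ be the balanced homomorphism onto $\mathrm{SU}_2(5)$. Let $s$ generate $Z(Y)$, which has order 3.

The centralizer of $s$ has type $E_7T_1$, $D_7T_1$, $A_8$ or $E_6A_2$. As $Y$ is perfect, $s$ lies in the centre of the derived subgroup of this centralizer. This excludes the first two types. In the third, $C_G(s)=\mathrm{SL}_9/\mu_3$. The group $Y$ lifts to $\mathrm{SL}_9$, so $s$ would lift to a scalar of order 3 and be trivial in $G$.

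Hence $Y$ lifts to $E_6\times\mathrm{SL}_3$. Write $u=\rho(x)=(u_1,u_2)$. The second component of $\rho$ is trivial or is $S_2\oplus S_1$, so it extends to $\mathrm{SL}_2$.

The prime 5 is good for $E_6$, and $u$ is a central commutator in a Sylow 5-subgroup of $Y$. So Proposition 3 shows that $u_1$ is trivial or appears in (F2). Choose $\varphi$ componentwise, and use
$$\mathfrak g=\mathfrak e_6\oplus\mathfrak{sl}_3\oplus(27\otimes3)\oplus(27\otimes3)^*.$$

If $u_1$ is not in class $2A_2+A_1$, its weights are at most 4 on $\mathfrak e_6$ and at most 3 on $27$. Then $m\le4$, and Proposition 2(a) applies.

If $u_1$ is in class $2A_2+A_1$, its weights on $27$ are at most 4, so $m=5$. The module $\mathfrak g$ is tilting, by (F1) and because tensor products of tilting modules are tilting. Apply Lemma 4(i) and Proposition 2(b).

### 7.2. $H$ contains $Y=\mathrm{SL}_4(5)$

Let $s$ generate $Z(Y)$, which has order 4. The centralizers of elements of order 4 have types
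$$E_7T_1,\quad E_6A_1T_1,\quad D_6A_1T_1,\quad D_7T_1,\quad D_5A_3,\quad A_7T_1,\quad A_7A_1.$$
The first three are excluded, because their derived subgroups have no central element of order 4.

In the others, lift $Y$ to the simply connected cover of the derived subgroup. Then $s$ acts as a scalar on each natural module.

The simple $Y$-modules of dimension at most 14 are $1$, $4$, $4^*$, $6$, $10$ and $10^*$ [Lu]. The element $s$ acts with order 4 on $4$ and $4^*$, and as $-1$ on the last three. A self-dual module built from $6$, $10$ and $10^*$ cannot have dimension 10 or 14. So $Y$ projects trivially to the factors $D_5$, $D_7$ and $A_1$.

Thus $Y$ lies in $A_3$ or $A_7$, with only 4-dimensional composition factors on the natural module $V$. Let $u$ be a transvection of $Y$, and split $V$ under the central involution of its root $\mathrm{SL}_2(5)$. By (F5), the Jordan type of $u$ on $V$ is $(2,1^2)$, $(2^2,1^4)$ or $(4,1^4)$.

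In the last case, the centralizer of $u$ acts on the cyclic $k[u]$-module $(u-1)V/(u-1)^3V$ through an abelian group, and $u$ acts nontrivially. This is impossible, because $u$ is a commutator in its centralizer.

In the other two cases, $u=\varphi(x)$ with $\lambda$ a sum of at most two orthogonal coroots. Then $m=2$, and Proposition 2(a) applies.

### 7.3. $H=\mathrm{PSL}_4(5)$

We show that this group does not embed in $G$. Let $\chi$ be the Brauer character of $\mathfrak g$. Let $t$ be the image of $\mathrm{diag}(1,1,-1,-1)$. Let $y$ have order 3, with eigenvalues $\omega,\omega^2,1,1$. The possible traces in $E_8$ give
$$\chi(t)\in\{24,-8\},\qquad\chi(y)\in\{77,14,5,-4\}.$$

Tensor products of the matrices $1$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ generate a subgroup $E\cong2^4$ of $H$. It contains $t$, and all its involutions are conjugate to $t$.

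Suppose that $\chi(t)=24$, so $C_G(t)=E_7A_1$. Every $t'\in E\setminus\langle t\rangle$ has trace $\frac12(\chi(t')-\chi(tt'))=0$ on the $(-1)$-eigenspace $M\otimes k^2$ of $t$. Since $2^3$ does not embed in $\mathrm{PGL}_2$, some such $t'$ lies in $E_7$. But a non-central involution of $E_7$ has trace $\pm8$ on $M$. This contradiction shows that $\chi(t)=-8$.

As $\mathfrak g$ is self-dual, each composition factor is self-dual or has dimension at most 124. By [Lu], the possible factors $\psi$ are those in the table below. Their characters are Weyl characters, except that $83=84-1$ and $85=105-20$. The factors of dimensions 35 and 45 occur in dual pairs.

| $\psi(1)$ | 1 | 15 | 20 | 35 | 45 | 83 | 85 | 175 |
|---|---|---|---|---|---|---|---|---|
| $\psi(t)$ | 1 | −1 | 4 | 3 | −3 | 3 | 5 | −1 |
| $\psi(y)$ | 1 | 0 | −1 | 2 | 0 | −1 | 1 | 1 |
| $(\psi(1)+15\psi(t))/16$ | 1 | 0 | 5 | 5 | 0 | 8 | 10 | 10 |

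Summed over the composition factors, the last row must give $(248-120)/16=8$. Apart from factors 15 and 45, the composition factors are therefore $1^8$, or $1^3$ and $20$, or $83$. These give $\chi(y)=8$, $2$ and $-1$, respectively. None is a possible trace.

This completes the proof of the Theorem. ∎

## References

[A] J. L. Alperin, *Local Representation Theory*, Cambridge University Press, 1986.

[C1] D. A. Craven, *On medium-rank Lie primitive and maximal subgroups of exceptional groups of Lie type*, Mem. Amer. Math. Soc. 288 (2023); arXiv:2102.11096.

[C2] D. A. Craven, *Alternating subgroups of exceptional groups of Lie type*, Proc. London Math. Soc. 115 (2017).

[dG] W. A. de Graaf, *Computations with nilpotent orbits in SLA*, arXiv:1301.1149.

[EG] A. G. Elashvili and G. Grélaud, *Classification des éléments nilpotents compacts des algèbres de Lie simples*, C. R. Acad. Sci. Paris 317 (1993).

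[J] J. C. Jantzen, *Nilpotent orbits in representation theory*, in *Lie Theory*, Progr. Math. 228, Birkhäuser, 2004.

[K] G. R. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[LMS] M. W. Liebeck, B. M. S. Martin and A. Shalev, *On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function*, Duke Math. J. 128 (2005).

[LST] M. W. Liebeck, J. Saxl and D. M. Testerman, *Simple subgroups of large rank in groups of Lie type*, Proc. London Math. Soc. 72 (1996).

[LS1] M. W. Liebeck and G. M. Seitz, *On the subgroup structure of exceptional groups of Lie type*, Trans. Amer. Math. Soc. 350 (1998).

[LS2] M. W. Liebeck and G. M. Seitz, *Subgroups of exceptional algebraic groups which are irreducible on an adjoint or minimal module*, J. Group Theory 7 (2004).

[LS3] M. W. Liebeck and G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, Amer. Math. Soc., 2012.

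[Lu] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001).

[M] G. J. McNinch, *Optimal SL(2)-homomorphisms*, Comment. Math. Helv. 80 (2005).

[MS] G. J. McNinch and E. Sommers, *Component groups of unipotent centralizers in good characteristic*, J. Algebra 260 (2003).

[PS] A. Premet and D. I. Stewart, *Rigid orbits and sheets in reductive Lie algebras over fields of prime characteristic*, J. Inst. Math. Jussieu 17 (2018); arXiv:1507.05303.

[S] G. M. Seitz, *Unipotent elements, tilting modules, and saturation*, Invent. Math. 141 (2000).
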